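\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A Crouzeix Inequality for Operator Polynomials]{A Crouzeix Inequality for the Numerical Range of Non-Selfadjoint Operator Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{47A56, 47A12, 47A25, 47J10, 34G10}
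\keywords{Non-linear spectral problem, numerical range, spectral set, growth estimate}

\begin{abstract}
We extend Crouzeix's theorem from linear operators to operator polynomials. For a monic operator polynomial $L$ of degree $n$, the norm of $\frac{1}{2\pi i}\oint fL^{-1}$ is at most an absolute constant times the supremum of $|f^{(n-1)}|/(n-1)!$ on the convex hull of the numerical range of $L$. The constant is independent of the degree, of the Hilbert space, and of the shape of the numerical range, and $f$ may be matrix-valued. For half-planes the constant is one. Moreover, an exponential bound for the scalar differential equations associated with the numerical range carries over to the operator equation up to a logarithmic factor, and this factor is optimal. The results are applied to rational operator functions of Drude--Lorentz type.
\end{abstract}

\maketitle

\section{Introduction}

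The numerical range of an operator function replaces a spectral problem with non-commuting coefficients by a family of scalar problems. Let $A_0,\dots,A_{n-1}$ be bounded operators in a complex Hilbert space $\Hs$ and set
\begin{equation}\label{eq:L}
 L(\lambda):=\lambda^n+\lambda^{n-1}A_{n-1}+\dots+A_0,\qquad
 p_u(\lambda):=\frac{(L(\lambda)u,u)}{(u,u)},\quad u\neq0.
\end{equation}
The numerical range $W(L)$ is the set of all roots of the polynomials $p_u$. Outside its closure $L(\lambda)$ is invertible and $\|L(\lambda)^{-1}\|\leq\dist(\lambda,W(L))^{-n}$. The geometry of this set and its use for factorization and for the location of eigenvalues are treated in \cite{LR,Ma,SW}. Resolvent estimates for more general operator functions are given in \cite{MM,GT}. For the rational function
\begin{equation}\label{eq:T}
 T(\omega):=A-\omega^2-\frac{\omega^2}{c-id\omega-\omega^2}B
\end{equation}
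with selfadjoint $A$ and $B$, Engstr\"om and Torshage \cite{ET} found the smallest enclosure of $W(T)$ that depends only on $W(A)$ and $W(B)$, together with a computable bound for $\|T(\omega)^{-1}\|$. All these estimates concern the inverse at one point. The solutions of the corresponding differential and difference equations are contour integrals of the inverse, and an estimate under the integral sign in general blows up when the contour approaches the numerical range.

For $L(\lambda)=\lambda-A$ there is no such loss. After work of Delyon and Delyon \cite{DD}, Crouzeix \cite{Cr} proved that $\|f(A)\|\leq11.08\sup_{W(A)}|f|$. The constant was lowered to $1+\sqrt2$ in \cite{CP}. The optimal constant $2$ was recently obtained in \cite{Jin,LS}, and for matrix-valued $f$ in \cite{OAI}; see also \cite{PT}. These theorems do not pass to $W(L)$ by linearization. Already for $L(\lambda)=\lambda^2$ the set $W(L)$ is a point, while the numerical range of the companion matrix is a disk of positive radius in every inner product. We are not aware of an earlier inequality of this kind for $n\geq2$.

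The main result of this paper is that there is an absolute constant $K$ such that
\begin{equation}\label{eq:main}
 \left\|\frac{1}{2\pi i}\oint f(\lambda)L(\lambda)^{-1}d\lambda\right\|
 \leq K\max_{z\in\cW}\frac{|f^{(n-1)}(z)|}{(n-1)!},\qquad \cW:=\conv\overline{W(L)},
\end{equation}
for every $n$, every polynomial \eqref{eq:L}, and every $f$ holomorphic near $\cW$. No commutativity or symmetry of the coefficients is assumed. The examples $L(\lambda)=(\lambda-z)^n$ show that the derivative and the factorial are the right ones, and the convex hull cannot be omitted. For $n=1$ the inequality is Crouzeix's theorem, so $K\geq2$. Our constant is large, and we do not decide whether $K=2$ is possible.

The proofs in \cite{CP,Jin,LS,OAI} use that $f\mapsto f(A)$ is multiplicative. The integral in \eqref{eq:main} has no such property when $n\geq2$. We keep the double-layer potential of \cite{DD} and the idea from \cite{CD,Cr} of moving the remaining term into the domain. The new ingredients are the positivity of the double-layer potential of an $(n-1)$-fold primitive of $L^{-1}$, a Harnack inequality for this primitive that is uniform in $n$, and an identity on the medial axis of a polygon.

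A second question is how far the scalar equations $p_u(d/dt)y=0$ govern the equation $L(d/dt)y=0$. If their fundamental solutions are uniformly bounded, then $L^{-1}$ satisfies a Kreiss condition, and the Kreiss matrix theorem \cite{TE} gives a bound that grows with $\dim\Hs$. We show that the fundamental solution is $O(\log t)$, independently of $\dim\Hs$ and of the norms of the coefficients. The logarithm is attained by damped gyroscopic systems.

The material is arranged as follows. In Section 2, the numerical range is assumed to lie in a half-plane. The main results there are Theorem \ref{thm:half}, which gives the constant one, and the Harnack inequality in Proposition \ref{prop:harnack}.

In Section 3, we pass to arbitrary convex sets. The inequality \eqref{eq:main} is Theorem \ref{thm:main}, and Corollary \ref{cor:krylov} is an error bound for Krylov methods.

In Section 4, we compare operator equations with scalar equations. The logarithmic estimate is Theorem \ref{thm:log}, its optimality is Proposition \ref{prop:sharp}, and Corollary \ref{cor:T} treats the function \eqref{eq:T}.

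We write $Z[w]:=(Zw,w)$, $\re Z:=(Z+Z^*)/2$, and $Z^{-*}:=(Z^*)^{-1}$. The inner product is linear in the first argument, and $\Pi$ is the open right half-plane. The symbol $\oint$ denotes integration once around $\cW$ in the positive direction. The letter $C$ denotes absolute constants, which may change from line to line and never depend on $n$.

\section{Numerical range in a half-plane}

In this section we attach to $L$ a function $G$ that takes the place of the resolvent. We determine its sign outside a half-plane that contains $\cW$, and we compare the functions $G$ of two polynomials.

For large $|\lambda|$ write $L(\lambda)^{-1}=\sum_{k\geq0}X_k\lambda^{-n-k}$, where $X_0=I$, and define
\begin{equation}\label{eq:G}
 G(\lambda):=\sum_{k\geq0}\binom{n+k-1}{k}^{-1}X_k\lambda^{-k-1},\qquad\text{so that}\quad
 \frac{(-1)^{n-1}}{(n-1)!}G^{(n-1)}=L^{-1}.
\end{equation}
The complement of $\cW$ in the Riemann sphere is simply connected, and hence $G$ extends holomorphically to it. For a function $F$ that is holomorphic near $\cW$, with values in the square matrices of some size, set
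\[
 \Phi(F):=\frac1{2\pi i}\oint F(\lambda)\otimes G(\lambda)\,d\lambda .
\]
Then $\Phi(1)=I$ and $\Phi((\lambda-\cdot)^{-1})=G(\lambda)$ for $\lambda\notin\cW$. Integration by parts gives
\begin{equation}\label{eq:parts}
 \frac1{2\pi i}\oint f(\lambda)\otimes L(\lambda)^{-1}d\lambda=\frac{\Phi(f^{(n-1)})}{(n-1)!}.
\end{equation}
If $L$ is replaced by $\eta^{-n}L(\eta\lambda+b)$ with $|\eta|=1$, then $G$ is replaced by $\eta G(\eta\lambda+b)$. We may therefore apply rigid motions of the plane.

\begin{lem}\label{lem:dom}
Let $J$ and $\Lambda$ be weakly measurable operator functions on a measure space, such that $|J[x]|\leq\Lambda[x]$ and $\int\Lambda[x]\leq M\|x\|^2$ for all $x\in\Hs$. Then $\|\int F\otimes J\|\leq2M\sup\|F\|$ for every bounded measurable matrix function $F$. The factor $2$ can be omitted if $J=\Lambda$.
\end{lem}
\begin{proof}
For $\epsilon>0$ the operator $(\Lambda+\epsilon)^{-1/2}J(\Lambda+\epsilon)^{-1/2}$ has numerical radius at most $1$. Hence its norm is at most $2$, and at most $1$ if $J=\Lambda$. In the limit $\epsilon\to0$ we obtain
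\[
 |((F\otimes J)\xi,\xi')|\leq2\|F\|\,\|(I\otimes\Lambda^{1/2})\xi\|\,\|(I\otimes\Lambda^{1/2})\xi'\|,
\]
without the factor $2$ if $J=\Lambda$. Now integrate and use the Cauchy--Schwarz inequality.
\end{proof}

For a function $g$ on $\Pi$ put $\cI g:=g$ if $n=1$, and
\[
 (\cI g)(\lambda):=(n-1)\int_0^\infty g(\lambda+\tau)\tau^{n-2}d\tau\qquad\text{if }n\geq2.
\]
If $\cW$ does not meet $\Pi$, then $G=\cI L^{-1}$ on $\Pi$ by \eqref{eq:G} and integration by parts. The next lemma is a half-plane form of a theorem of Brannan, Clunie, and Kirwan \cite{BCK}.

\begin{lem}\label{lem:bck}
Let $\ell$ be holomorphic in $\Pi$. Assume that $|\im\ell|<n\pi/2$ and that $\ell(\lambda)+n\log\lambda\to0$ as $\lambda\to+\infty$. Then $\re\cI e^{\ell}>0$ in $\Pi$.
\end{lem}
\begin{proof}
The function $k:=e^{\ell/n}$ has positive real part and $\lambda k(\lambda)\to1$ as $\lambda\to+\infty$. By the Herglotz representation, $k(\lambda)=\int(\lambda-iy)^{-1}d\mu(y)$ for a probability measure $\mu$ on $\R$. Let $d\tau$ be the normalized Lebesgue measure on the simplex $\tau_j\geq0$, $\tau_1+\dots+\tau_n=1$. The Hermite--Genocchi formula gives
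\[
 (\zeta_1\cdots\zeta_n)^{-1}=\int(\tau_1\zeta_1+\dots+\tau_n\zeta_n)^{-n}d\tau,\qquad\zeta_j\in\Pi.
\]
Hence $e^{\ell(\lambda)}=k(\lambda)^n=\int(\lambda-iy)^{-n}dm(y)$, where $m$ is the image of $d\tau\otimes\mu^{\otimes n}$ under $(\tau,y)\mapsto\sum\tau_jy_j$. By Fubini's theorem, $(\cI e^\ell)(\lambda)=\int(\lambda-iy)^{-1}dm(y)$.
\end{proof}

\begin{defn}\label{def:adm}
An \emph{admissible operator} is a bounded operator $X$ with $0\notin\overline{W(X)}$, together with a continuous branch of $\log X[w]$ on $\Hs\setminus\{0\}$ whose imaginary part $\arg X[w]$ satisfies
\[
 s_X(w):=\frac{n\pi}{2}-|\arg X[w]|>0 .
\]
\end{defn}

An admissible operator is invertible, and $X^*$ is admissible with the conjugate branch. By the Toeplitz--Hausdorff theorem, $\re(\eta X)\geq0$ for some $\eta$ with $|\eta|=1$. Since $\Hs\setminus\{0\}$ is connected, it follows that
\begin{equation}\label{eq:osc}
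 |\arg X[w]-\arg X[w']|\leq\pi,\qquad w,w'\neq0,
\end{equation}
and that $\arg X[w]$ does not change when $w$ is multiplied by a non-zero scalar.

Assume that $\cW\cap\overline\Pi=\emptyset$ and let $r_1(w),\dots,r_n(w)$ be the roots of $p_w$. For $\lambda\in\overline\Pi$ the operator $L(\lambda)$ is admissible with
\begin{equation}\label{eq:branch}
 \log L(\lambda)[w]:=\log\|w\|^2+\sum_{j=1}^n\log(\lambda-r_j(w)),
\end{equation}
where principal logarithms are used. This expression is continuous in $(\lambda,w)$.

\begin{lem}\label{lem:ell}
Assume that $\cW\cap\overline\Pi=\emptyset$ and let $\|x\|=1$. Then $L(\lambda)^{-1}[x]=e^{\ell(\lambda)}$ in $\Pi$, where $\ell$ satisfies the assumptions of Lemma \ref{lem:bck} and
\begin{equation}\label{eq:ell}
 \overline{\ell(\lambda)}=\log L(\lambda)[L(\lambda)^{-1}x]=\log L(\lambda)[L(\lambda)^{-*}x].
\end{equation}
\end{lem}
\begin{proof}
Every invertible $X$ satisfies $X[X^{-1}x]=X[X^{-*}x]=\overline{X^{-1}[x]}$. Hence the conjugates of the two logarithms in \eqref{eq:ell} are continuous, and thus holomorphic, logarithms of $L(\lambda)^{-1}[x]$. By \eqref{eq:branch} their imaginary parts lie in $(-n\pi/2,n\pi/2)$ and tend to zero as $\lambda\to+\infty$. In particular the two functions coincide. Finally, $\lambda^nL(\lambda)^{-1}[x]\to1$.
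\end{proof}

\begin{thm}\label{thm:half}
Assume that $\cW$ lies in an open half-plane $H$ with outer unit normal $\nu$, and let $G$ denote the function \eqref{eq:G}. Then $D(\sigma):=\pi^{-1}\re(\nu G(\sigma))\geq0$ for $\sigma\in\partial H$, and
\begin{equation}\label{eq:half}
 \Phi(F)=\int_{\partial H}F(\sigma)\otimes D(\sigma)\,|d\sigma|,\qquad \|\Phi(F)\|\leq\sup_H\|F\|,
\end{equation}
for every $F$ that is bounded and holomorphic near $\overline H$.
\end{thm}
\begin{proof}
We may assume that $H=-\Pi$ and $\nu=1$. Since $G=\cI L^{-1}$, Lemmata \ref{lem:bck} and \ref{lem:ell} give $\re G\geq0$ on $\Pi$, and by continuity on $i\R$. The function $G(\lambda)+G(-\bar\lambda)^*$ is $O(|\lambda|^{-2})$ and equals $2\pi D$ on $i\R$. Its second term is holomorphic near $\overline H$. Closing the contour to the left gives the identity in \eqref{eq:half}. The choice $F=1$ shows that $\int D=I$, and the inequality follows from Lemma \ref{lem:dom}.
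\end{proof}

The solution of $L(d/dt)U=0$ with $U(0)=\dots=U^{(n-2)}(0)=0$ and $U^{(n-1)}(0)=I$ is
\begin{equation}\label{eq:U}
 U(t):=\frac1{2\pi i}\oint e^{t\lambda}L(\lambda)^{-1}d\lambda .
\end{equation}
From \eqref{eq:parts} and \eqref{eq:half} we obtain the Lumer--Phillips estimate for equations of order $n$.

\begin{cor}\label{cor:LP}
If $\re z\leq a$ for all $z\in W(L)$, then $\|U(t)\|\leq t^{n-1}e^{at}/(n-1)!$ for $t\geq0$. Equality holds for $L(\lambda)=(\lambda-a)^n$.
\end{cor}

For thin convex sets we must also relate the values of $G$ on opposite sides. The basis for this is the following lemma. It says that if the logarithms of two quadratic forms are close, relative to their distance from the boundary of the strip $|\im z|<n\pi/2$, then the same is true for the inverse operators.

\begin{lem}\label{lem:inv}
Let $X$ and $Y$ be admissible in the sense of Definition \ref{def:adm} and assume that
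\begin{equation}\label{eq:close}
 |\log X[w]-\log Y[w]|\leq6\min\{s_X(w),s_Y(w)\},\qquad w\neq0 .
\end{equation}
For $x\neq0$ set $u:=X^{-1}x$, $v:=Y^{-*}x$, and $\Delta:=\log Y[v]-\log X[u]$. Then
\[
 |\Delta|\leq C\min\{s_X(u),s_Y(v)\}.
\]
\end{lem}
\begin{proof}
Replacing $(X,Y)$ by $(Y^*,X^*)$ exchanges $u$ and $v$ and preserves $|\Delta|$. It is therefore enough to show that $|\Delta|\leq Cs$, where $s:=s_X(u)$. Set $\kappa:=e^{6(s+\pi)}$. From \eqref{eq:osc} and \eqref{eq:close} it follows that
\begin{equation}\label{eq:kappa}
 |\im\Delta|\leq\pi+6s,\qquad \kappa^{-1}|X[w]|\leq|Y[w]|\leq\kappa|X[w]|,\quad w\in\Hs.
\end{equation}
We have $(Xu,v)=(x,v)=\overline{Y[v]}$ and $(Yu,v)=(u,x)=\overline{X[u]}$. Hence the vectors $u_1:=u/|X[u]|^{1/2}$ and $v_1:=v/|Y[v]|^{1/2}$ satisfy $|X[u_1]|=|Y[v_1]|=1$ and, with $b:=|e^{\Delta/2}|$,
\begin{equation}\label{eq:entries}
 |(Xu_1,v_1)|=b,\quad |(Yu_1,v_1)|=b^{-1},\quad |((X-Y)u_1,v_1)|=2|\sinh(\Delta/2)|.
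\end{equation}
Put $w_\tau:=u_1+\tau v_1$ for $\tau\in\C$. For every operator $Z$,
\begin{equation}\label{eq:expand}
 Z[w_\tau]=Z[u_1]+\bar\tau(Zu_1,v_1)+\tau(Zv_1,u_1)+|\tau|^2Z[v_1].
\end{equation}
We call the four coefficients the entries of $Z$.

We first show that all entries of $X$ and $Y$ have modulus at most $6\kappa^2$. The diagonal entries are bounded by $\kappa$. For $Z\in\{X,Y\}$, the Cauchy--Schwarz inequality for the non-negative form $\re(\eta Z)$ shows that the moduli of the two off-diagonal entries differ by at most $2\kappa$. Assume that $b\geq1$. Then the entries of $Y$ are bounded by $\kappa,1,3\kappa,1$, so $|Y[w_\tau]|\leq6\kappa$ for $|\tau|=1$. By \eqref{eq:kappa}, $|X[w_\tau]|\leq6\kappa^2$ on this circle, and the off-diagonal entries of $X$ are Fourier coefficients of $X[w_\tau]$. If $b\leq1$, the same argument applies with $X$ and $Y$ exchanged. In particular $b^{\pm1}\leq6\kappa^2$, and with \eqref{eq:kappa} we conclude that $|\Delta|\leq C(1+s)$. This proves the lemma for $s\geq1/6$.

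Now assume that $s<1/6$. Then $\kappa$, $|\Delta|$, and all entries are bounded by absolute constants. Since $|\im\Delta|\leq\pi+1<2\pi$, we have $|\Delta|\leq C|\sinh(\Delta/2)|$. Choose $\varepsilon=\pm1$ with $\varepsilon\arg X[u]\geq0$ and set
\[
 \tilde s_Z(w):=\frac{n\pi}2-\varepsilon\arg Z[w]\geq s_Z(w),\qquad Z\in\{X,Y\}.
\]
Then $\tilde s_X(u)=s$, and the selfadjoint operator $Q:=\re(i\varepsilon e^{-i\varepsilon n\pi/2}X)$ satisfies $Q[w]=|X[w]|\sin\tilde s_X(w)$. There is an absolute constant $\rho_0\in(0,1)$ such that $|X[w_\tau]-X[u_1]|\leq1/2$ for $|\tau|\leq\rho_0$. For these $\tau$ we have, by continuity, $0<\tilde s_X(w_\tau)\leq s+\pi/6<\pi/2$. Hence \eqref{eq:close} gives
\[
 |(X-Y)[w_\tau]|\leq|X[w_\tau]|\left(e^{6\tilde s_X(w_\tau)}-1\right)\leq CQ[w_\tau].
\]
Take the mean value over the circle $|\tau|=\rho\leq\rho_0$. By \eqref{eq:expand} and \eqref{eq:entries}, the mean of the left-hand side is at least $2\rho|\sinh(\Delta/2)|$. Therefore
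\[
 \rho|\Delta|\leq C\left(Q[u_1]+\rho^2Q[v_1]\right)\leq C\left(s+\rho^2\tilde s_X(v)\right).
\]
By \eqref{eq:close}, $\tilde s_X(v)\leq7\tilde s_Y(v)\leq7(s+|\Delta|)$. Thus $\rho|\Delta|\leq C(s+\rho^2|\Delta|)$, where $C$ does not depend on $\rho$. The choice $\rho=\min\{\rho_0,1/(2C)\}$ completes the proof.
\end{proof}

\begin{prop}\label{prop:harnack}
Let $L_0$ and $L_1$ be monic of degree $n$, with the closures of their numerical ranges in $-\Pi$, and let $G_0$ and $G_1$ denote the corresponding functions \eqref{eq:G}. Assume that for each $w\neq0$ the roots $r_j$ of $L_0(\cdot)[w]$ and $r_j'$ of $L_1(\cdot)[w]$ can be ordered such that
\begin{equation}\label{eq:roots}
 |r_j-r_j'|\leq2\min\{|\re r_j|,|\re r_j'|\},\qquad j=1,\dots,n.
\end{equation}
Then $|G_1(\lambda)[x]-G_0(\lambda)[x]|\leq C\re G_0(\lambda)[x]$ for all $\lambda\in\overline\Pi$ and $x\in\Hs$.
\end{prop}
\begin{proof}
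We may assume that $\lambda\in\Pi$ and $\|x\|=1$. Set $\zeta:=\lambda-r_j$, $\zeta':=\lambda-r_j'$, and $\mu:=\min\{\re\zeta,\re\zeta'\}$. Then $|\zeta-\zeta'|\leq2\mu$. Every point $\xi$ of the segment $[\zeta,\zeta']$ satisfies $|\xi|\geq\mu$, and therefore $|\zeta|\leq3|\xi|$. Hence
\[
 |\log\zeta-\log\zeta'|\leq\frac{6\mu}{|\zeta|}\leq6\cos(\arg\zeta)\leq6\left(\frac\pi2-|\arg\zeta|\right),
\]
and the same bound holds with $\zeta'$ on the right. Summation over $j$ gives \eqref{eq:close} for $X=L_0(\lambda)$ and $Y=L_1(\lambda)$.

Let $\ell_0$ and $\ell_1$ be the functions in Lemma \ref{lem:ell}. By \eqref{eq:ell} and Lemma \ref{lem:inv} there is an absolute constant $C_0$ with
\[
 |\ell_1-\ell_0|\leq C_0\min_{k=0,1}\left(\frac{n\pi}2-|\im\ell_k|\right)\quad\text{in }\Pi.
\]
It follows that $\ell_z:=\ell_0+z(\ell_1-\ell_0)$ satisfies the assumptions of Lemma \ref{lem:bck} for all complex $z$ with $\dist(z,[0,1])<1/C_0$. On this fixed convex domain the function $h(z):=(\cI e^{\ell_z})(\lambda)$ has positive real part. It is holomorphic, because $\ell_1-\ell_0$ is bounded on $\lambda+[0,\infty)$. The Schwarz--Pick lemma gives $|h(1)-h(0)|\leq C\re h(0)$, and $h(k)=G_k(\lambda)[x]$ for $k=0,1$.
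\end{proof}

\section{Numerical range in a convex set}

In this section we prove \eqref{eq:main}. We enclose $\cW$ in a polygon and write $\Phi$ as a double-layer potential minus an integral over the medial axis. The edges of the medial axis are of two types, which are estimated in Subsections \ref{sec:acute} and \ref{sec:obtuse}.

Let $\cP$ be a compact convex polygon without parallel sides that contains $\cW$ in its interior. Let $\nu_j=e^{i\theta_j}$ be the outer normal of its $j$th side, and let $\delta_j$ be the affine function that vanishes on this side and has gradient $-\nu_j$. The convex polygons
\[
 V_j:=\{z\in\cP:\delta_j(z)\leq\delta_k(z)\text{ for all }k\}
\]
cover $\cP$ and have disjoint interiors. A set $e_{jk}:=V_j\cap V_k$ with $j\neq k$ and positive length is called an \emph{edge}, and the union $\Sigma$ of the edges is the medial axis. Distinct edges have at most one point in common, since three distinct unit vectors cannot have the same component in a given direction. The boundary of $V_j$ consists of the $j$th side and the edges $e_{jk}$. On $e_{jk}$ its outer normal is $\nu_{jk}:=(\nu_k-\nu_j)/|\nu_k-\nu_j|$.

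For $\theta\in\R$ let $\Gamma_\theta$ be the supporting line of $\cP$ with outer normal $e^{i\theta}$, and let $z_\theta$ be the reflection of $z\in\cP$ in $\Gamma_\theta$. Define
\begin{equation}\label{eq:J}
 G^\theta(z):=e^{2i\theta}G(z_\theta),\qquad
 J(z):=\bar\nu_{jk}\left(G^{\theta_k}(z)-G^{\theta_j}(z)\right),\quad z\in e_{jk}.
\end{equation}
The function $J$ is symmetric in $j$ and $k$, and it is invariant under rigid motions.

\begin{lem}\label{lem:rep}
Let $J$ denote the function \eqref{eq:J} and let $\nu$ be the outer normal of $\cP$. For every $F$ holomorphic near $\cP$,
\begin{equation}\label{eq:rep}
 \Phi(F)=\frac1\pi\int_{\partial\cP}F\otimes\re(\nu G)\,|dz|-\frac1{2\pi}\int_\Sigma F\otimes J^*\,|dz| .
\end{equation}
Moreover, $\re(\nu G)\geq0$ on $\partial\cP$ and
\begin{equation}\label{eq:mass}
 \int_{\partial\cP}\re(\nu G)\,|dz|=\int_\Sigma J\,|dz|=2\pi I.
\end{equation}
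\end{lem}
\begin{proof}
We have $2\pi\Phi(F)=\int_{\partial\cP}F\otimes\nu G\,|dz|$. On the $j$th side, $G^{\theta_j}=\nu_j^2G$, and hence $\nu G=2\re(\nu G)-\nu_j(G^{\theta_j})^*$. The function $(G^{\theta_j})^*$ is holomorphic near $\cP$. By Cauchy's theorem in $V_j$, the integral of $F\otimes\nu_j(G^{\theta_j})^*$ over the $j$th side equals
\[
 -\sum_k\int_{e_{jk}}F\otimes\nu_{jk}(G^{\theta_j})^*\,|dz| .
\]
Summation over $j$ gives \eqref{eq:rep}. The positivity follows from Theorem \ref{thm:half}. The first integral in \eqref{eq:mass} is $2\pi\re\Phi(1)$, and the second is then obtained from \eqref{eq:rep} with $F=1$.
\end{proof}

The edge $e_{jk}$ lies on the bisector of the sector $\{\delta_j\geq0,\ \delta_k\geq0\}$, which contains $\cP$. We call the edge \emph{acute} if the opening of this sector is at most $\pi/2$, and \emph{obtuse} otherwise. The unions of the acute and of the obtuse edges are denoted by $\Sigma_a$ and $\Sigma_o$.

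\subsection{Acute edges}\label{sec:acute}
On an acute edge the two reflected points lie on opposite sides of $\cW$. Here Proposition \ref{prop:harnack} shows that $J$ is sectorial.

\begin{prop}\label{prop:acute}
Let $J$ denote the function \eqref{eq:J}. On every acute edge, $|J(z)[x]|\leq C\re J(z)[x]$ for all $x\in\Hs$.
\end{prop}
\begin{proof}
We may assume that the sector is $\{|\arg z|\leq\alpha\}$ with $0<\alpha\leq\pi/4$, and that $\nu_k=ie^{i\alpha}=\bar\nu_j$. Then $z\geq0$, $\nu_{jk}=i$, and the two reflections of $z$ are $ze^{\pm2i\alpha}$. With $\eta:=ie^{2i\alpha}$ we obtain
\[
 J(z)=\eta G(ze^{2i\alpha})+\bar\eta G(ze^{-2i\alpha}).
\]
Consider the monic polynomials $L_0(\lambda):=\eta^{-n}L(\eta\lambda)$ and $L_1(\lambda):=\eta^{-n}L(\overline{\eta\lambda})^*$. Their functions \eqref{eq:G} are $G_0(\lambda)=\eta G(\eta\lambda)$ and $G_1(\lambda)=\eta G(\overline{\eta\lambda})^*$, so
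\[
 J(z)=G_0(-iz)+G_1(-iz)^* .
\]
A root $r=|r|e^{i\varphi}$ of $p_w$ corresponds to the root $\bar\eta r$ of $L_0(\cdot)[w]$ and to the root $\bar\eta\bar r$ of $L_1(\cdot)[w]$. Since $|\varphi|\leq\alpha$ and $3\alpha\leq\pi-\alpha$, the real parts of these two roots are
\[
 -|r|\sin(2\alpha\mp\varphi)\leq-|r|\sin\alpha,
\]
while their distance is at most $2|r|\sin\alpha$. Thus \eqref{eq:roots} holds. Since $0\notin\cW$, the closures of both numerical ranges lie in $-\Pi$. Put $a_m:=G_m(-iz)[x]$ for $m=0,1$. Theorem \ref{thm:half} gives $\re a_m\geq0$, and Proposition \ref{prop:harnack} gives
\[
 |J(z)[x]|=|a_0+\bar a_1|\leq2\re a_0+|a_1-a_0|\leq C\re a_0\leq C\re J(z)[x].\qedhere
\]
\end{proof}

\subsection{Obtuse edges}\label{sec:obtuse}
On an obtuse edge we rotate one supporting line into the other and apply Theorem \ref{thm:half} in each intermediate direction.

\begin{prop}\label{prop:obtuse}
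Let $J$ denote the function \eqref{eq:J}. There is an operator function $\Lambda$, defined on $\Sigma_o$ apart from finitely many points, such that $|J[x]|\leq\Lambda[x]$ and $\int_{\Sigma_o}\Lambda[x]\,|dz|\leq C\|x\|^2$ for all $x\in\Hs$.
\end{prop}
\begin{proof}
If $e^{i\theta}$ is not the normal of a side, then $\Gamma_\theta$ meets $\cP$ in a single vertex $v_\theta$, which is locally constant in $\theta$, and $z_\theta=v_\theta-e^{2i\theta}\overline{(z-v_\theta)}$. By Theorem \ref{thm:half},
\[
 G(\lambda)=\int_{\Gamma_\theta}\frac{D_\theta(\sigma)}{\lambda-\sigma}\,|d\sigma|,\qquad D_\theta\geq0,\quad\int_{\Gamma_\theta}D_\theta\,|d\sigma|=I,
\]
for $\lambda$ beyond $\Gamma_\theta$. Hence, for $z$ in the interior of $\cP$,
\[
 \partial_\theta G^\theta(z)=2ie^{2i\theta}\left(G(z_\theta)+(z_\theta-v_\theta)G'(z_\theta)\right)
 =2ie^{2i\theta}\int_{\Gamma_\theta}\frac{v_\theta-\sigma}{(z_\theta-\sigma)^2}D_\theta(\sigma)\,|d\sigma|,
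\]
where $|z_\theta-\sigma|=|z-\sigma|$. For an obtuse edge $e_{jk}$ let $\Theta_{jk}$ be the shorter open arc of directions between $\theta_j$ and $\theta_k$. Its length is less than $\pi/2$. Since $G^\theta(z)$ is continuous in $\theta$, the inequality $|J[x]|\leq\Lambda[x]$ holds on $e_{jk}$ with
\[
 \Lambda(z):=2\int_{\Theta_{jk}}\int_{\Gamma_\theta}\frac{|\sigma-v_\theta|}{|z-\sigma|^2}D_\theta(\sigma)\,|d\sigma|\,d\theta .
\]
Let $\Sigma(\theta)$ be the union of the obtuse edges with $\theta\in\Theta_{jk}$. By Tonelli's theorem it suffices to show that
\begin{equation}\label{eq:path}
 \int_{\Sigma(\theta)}\frac{|\sigma-v_\theta|}{|z-\sigma|^2}\,|dz|\leq16\sqrt2,\qquad\sigma\in\Gamma_\theta .
\end{equation}

Let $z$ lie on one of these edges $e_{jk}$ and put $\varrho:=\dist(z,\partial\cP)=\delta_j(z)=\delta_k(z)$. The vector $e^{i\theta}$ is a positive combination of $\nu_j$ and $\nu_k$. Hence $z$ is the unique point of the set $\{\delta_l\geq\varrho\text{ for all }l\}$ at which $\re(e^{-i\theta}z)$ is maximal. It follows that $z\mapsto\varrho$ is injective on $\Sigma(\theta)$. Moreover, $|dz|\leq\sqrt2\,|d\varrho|$, since the edge makes an angle less than $\pi/4$ with the line $\R\nu_j$.

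The disk with center $z$ and radius $\varrho$ lies in $\cP$. Therefore $|z-\sigma|\geq\varrho$, and $v_\theta$ lies in the triangle that is cut off from the sector $\{\delta_j\geq0,\ \delta_k\geq0\}$ by the tangent of the disk with outer normal $e^{i\theta}$. Each vertex of this triangle is the intersection of two tangents whose normals make an angle less than $\pi/2$. Hence $|v_\theta-z|\leq\sqrt2\varrho$, and
\[
 \varrho+|\sigma-v_\theta|\leq(1+\sqrt2)\varrho+|z-\sigma|\leq4|z-\sigma| .
\]
With $a:=|\sigma-v_\theta|$, the integral in \eqref{eq:path} is thus at most $16\sqrt2\int_0^\infty a(\varrho+a)^{-2}d\varrho\leq16\sqrt2$.
\end{proof}

\subsection{The main inequality}
The identity \eqref{eq:mass} now converts the sectoriality on $\Sigma_a$ into an integral bound.

\begin{thm}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $L$ be a monic operator polynomial \eqref{eq:L} of degree $n\geq1$ and let $\cW$ denote the closed convex hull of $W(L)$. Then every matrix function $f$ that is holomorphic near $\cW$ satisfies
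\[
 \left\|\frac1{2\pi i}\oint f(\lambda)\otimes L(\lambda)^{-1}d\lambda\right\|\leq\frac{K}{(n-1)!}\max_{z\in\cW}\|f^{(n-1)}(z)\| .
\]
\end{thm}
\begin{proof}
Put $F:=f^{(n-1)}$ and let $\cP$ be a polygon as above on which $F$ is holomorphic. From \eqref{eq:mass} and Proposition \ref{prop:obtuse} it follows that
\[
 \int_{\Sigma_a}\re J[x]\,|dz|=2\pi\|x\|^2-\int_{\Sigma_o}\re J[x]\,|dz|\leq C\|x\|^2 .
\]
Extend $\Lambda$ to $\Sigma_a$ by $\Lambda:=C\re J$, with the constant in Proposition \ref{prop:acute}. Then $|J^*[x]|\leq\Lambda[x]$ on $\Sigma$ and $\int_\Sigma\Lambda[x]\,|dz|\leq C\|x\|^2$. Lemma \ref{lem:dom}, applied to both terms in \eqref{eq:rep}, gives $\|\Phi(F)\|\leq K\max_{\cP}\|F\|$ with an absolute constant $K$.

For odd $N\geq3$, let $\cP_N$ be bounded by the lines at distance $1/N$ from $\cW$ whose outer normals are the $N$th roots of unity. These polygons have no parallel sides and converge to $\cW$. Hence $\|\Phi(F)\|\leq K\max_{\cW}\|F\|$, and the result follows from \eqref{eq:parts}.
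\end{proof}

Crouzeix's theorem gives error bounds for the Arnoldi method \cite{BR}. The same argument now applies to Krylov spaces of higher order, such as the second-order spaces in \cite{BS}.

\begin{cor}\label{cor:krylov}
Let $X_k$ denote the coefficients in \eqref{eq:G}, let $\|x\|=1$, and let $\cK$ be a closed subspace that contains $X_0x,\dots,X_mx$. Let $L_\cK$ be the compression of $L$ to $\cK$. Then every scalar $f$ holomorphic near $\cW$ satisfies
\[
 \left\|\frac1{2\pi i}\oint f(\lambda)\left(L(\lambda)^{-1}-L_\cK(\lambda)^{-1}\right)x\,d\lambda\right\|
 \leq\frac{2K}{(n-1)!}\inf_{\deg p\leq m}\max_{\cW}|f^{(n-1)}-p| .
\]
\end{cor}
\begin{proof}
We have $X_k=-\sum_{j=1}^{\min\{k,n\}}A_{n-j}X_{k-j}$ for $k\geq1$. By induction, the vectors $X_kx$ with $k\leq m$ are the same for $L$ and for $L_\cK$. Hence the integral vanishes if $f$ is a polynomial of degree at most $m+n-1$. Since $W(L_\cK)\subset W(L)$, the result follows from Theorem \ref{thm:main}.
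\end{proof}

\begin{rem}\label{rem:hull}
For a scalar polynomial $L$ the integral in \eqref{eq:main} is the divided difference of $f$ at the roots. One may ask whether the right-hand side can be replaced by a multiple of the supremum of the divided differences with nodes in $W(L)$ itself. This fails for quadratic $2\times2$ matrix polynomials. For $N>0$ let
\[
 Z:=\begin{pmatrix}i&N\\0&i\end{pmatrix},\qquad L(\lambda):=(\lambda-Z^*)(\lambda-Z).
\]
For real $y$ and $\|u\|=1$ we have $p_u(y)=\|(y-Z)u\|^2\geq(1+N)^{-2}$. Hence $|\im z|\geq(1+N)^{-1}$ on $W(L)$. Let $f$ be one in the upper and zero in the lower half-plane. Its first divided differences on $W(L)$ are bounded by $(1+N)/2$. However, the integral around $W(L)$ equals $\frac1{2\pi i}\int_\R L(y)^{-1}dy$. The upper left entry of $L(y)^{-1}$ is at least $N^2(1+y^2)^{-2}$, so the norm of the integral is at least $N^2/4$.
\end{rem}

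\section{Growth estimates}

Theorem \ref{thm:main} and Corollary \ref{cor:LP} allow all $n$ roots of $p_u$ to coincide. In this section we give estimates that adapt to the actual size of the polynomials $p_u$, and we apply them to \eqref{eq:T}.

The usual estimate of a contour integral requires the integral of the norm along the contour. The next theorem shows that outside the numerical range it is enough to integrate along one ray perpendicular to the contour. The choice of the phase in the proof is familiar from the theory of robust positive realness \cite{ADKKM}.

\begin{thm}\label{thm:ray}
Assume that $\re z<a$ for all $z\in\cW$. Let $q$ be a scalar polynomial of degree $k\leq n-2$ and set $R:=qL^{-1}$. If $f$ is holomorphic near the half-plane $\re\lambda\leq a$ and $|f|\leq1$ there, then
\[
 \left\|\frac1{2\pi i}\oint f(\lambda)R(\lambda)\,d\lambda\right\|\leq2(n+k)\sup_{y\in\R}\int_a^\infty\|R(s+iy)\|\,ds .
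\]
\end{thm}
\begin{proof}
We may assume that $a=0$. Denote the supremum by $M$. Each function $\arg p_u(iy)=\sum_j\arg(iy-r_j(u))$ increases with $y$ and takes its values in $(-n\pi/2,n\pi/2)$. Hence
\[
 \theta(y):=\frac12\Big(\sup_{u\neq0}\arg p_u(iy)+\inf_{u\neq0}\arg p_u(iy)\Big)
\]
is non-decreasing, with total variation at most $n\pi$. By \eqref{eq:osc}, $\re(e^{-i\theta(y)}L(iy))\geq0$, and thus $\re(e^{i\theta(y)}L(iy)^{-1})\geq0$. The function $q(iy)$ has an argument of total variation at most $k\pi$, with jumps at its zeros. Consequently $\psi(y):=\theta(y)-\arg q(iy)$ has total variation $V\leq(n+k)\pi$, and
\[
 S(y):=\re\left(e^{i\psi(y)}R(iy)\right)\geq0 .
\]

Let $h$ be holomorphic near $\overline\Pi$ with $|h|\leq1$ on $\overline\Pi$, and put $N(y):=i\int_0^\infty(hR)(s+iy)\,ds$. Then $\|N\|\leq M$. Since $R=O(|\lambda|^{-2})$, we have $N(\pm\infty)=0$, and $N'(y)=(hR)(iy)$ by Cauchy's theorem. Integration by parts gives
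\begin{equation}\label{eq:bv}
 \left\|\int_\R e^{im\psi(y)}h(iy)R(iy)\,dy\right\|\leq mVM,\qquad m=1,2.
\end{equation}
The case $m=1$, $h=1$ shows that $\|\int S\,dy\|\leq VM$. Move the contour to $i\R$ and write
\[
 \int_\R f(iy)R(iy)\,dy=2\int_\R f(iy)e^{-i\psi(y)}S(y)\,dy-\int_\R f(iy)e^{-2i\psi(y)}R(iy)^*dy .
\]
By Lemma \ref{lem:dom} the first term has norm at most $2VM$. The adjoint of the second term is the integral in \eqref{eq:bv} with $m=2$ and $h(\lambda)=\overline{f(-\bar\lambda)}$. The resulting bound is $4VM/(2\pi)\leq2(n+k)M$.
\end{proof}

Let $U_u$ denote the function \eqref{eq:U} for the scalar polynomial $p_u$, and write $\log_+:=\max\{\log,0\}$.

\begin{thm}\label{thm:log}
Let $L$ be defined as in \eqref{eq:L} with $n\geq2$. Assume that $|U_u(t)|\leq Me^{at}$ for all $u\neq0$ and $t\geq0$. Then
\[
 \|U(t)\|\leq4eM\left(1+\log_+\frac{t^{n-1}}M\right)e^{at},\qquad t>0 .
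\]
\end{thm}
\begin{proof}
We may assume that $a=0$. The Laplace transform of $U_u$ is $1/p_u$. Hence $p_u$ has no roots in $\Pi$, and $|p_u(s+iy)|\geq\max\{s/M,s^n\}$ for $s>0$. Thus $\|L(s+iy)^{-1}\|\leq\min\{M/s,s^{-n}\}$. Splitting the integral at $s=M^{-1/(n-1)}$, we find that
\[
 \int_{1/t}^\infty\|L(s+iy)^{-1}\|\,ds\leq\frac M{n-1}\left(1+\log_+\frac{t^{n-1}}M\right).
\]
Now apply Theorem \ref{thm:ray} with $q=1$ and $f(\lambda)=e^{t\lambda-1}$ in the half-plane $\re\lambda\leq1/t$, and use that $2n/(n-1)\leq4$.
\end{proof}

The logarithm cannot be replaced by a smaller function. The construction combines Fej\'er's example of a bounded function with large Fourier partial sums with the classical realization of a reactance by oscillators.

\begin{prop}\label{prop:sharp}
There is a constant $c_0>0$ such that for every $t\geq2$ there exist Hermitian matrices $S$ and $A\geq0$ for which
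\begin{equation}\label{eq:gyro}
 L(\lambda)=\lambda^2+\lambda(I+iS)+A
\end{equation}
satisfies $|U_u|\leq2$ on $[0,\infty)$ for all $u\neq0$, and $\|U(t)\|\geq c_0\log t$.
\end{prop}
\begin{proof}
For every polynomial \eqref{eq:gyro} we have $\re(p_u(\lambda)/\lambda)>0$ in $\Pi$. Hence the roots $r_1,r_2$ have non-positive real parts, whose sum is $-1$. Since $U_u$ is the convolution of $e^{r_1\tau}$ and $e^{r_2\tau}$, it follows that $|U_u|\leq\int_0^\infty e^{-\tau/2}d\tau=2$.

Fix $t\geq2$ and define
\[
 h(\lambda):=\frac18\int_{1<|\tau|<t}e^{-(t-\tau)\lambda}\,\frac{d\tau}\tau,\qquad
 g(\lambda):=\frac1{\lambda(\lambda+2)}+\frac{h(\lambda)}{\lambda(\lambda+2)^2}.
\]
The function $h$ is bounded in $\Pi$ and $|h(iy)|=\frac14|\int_1^t\tau^{-1}\sin(y\tau)\,d\tau|\leq1/2$. Hence $|h|\leq1/2$ in $\Pi$. The function $\lambda^{-1}(\lambda+2)^{-2}$ is the Laplace transform of the increasing function $\chi(\tau):=\int_0^\tau se^{-2s}ds$. Therefore $g$ is the Laplace transform of a bounded continuous function $\varphi$ with
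\begin{equation}\label{eq:phi}
 \varphi(t)=\frac{1-e^{-2t}}2+\frac18\int_1^t\chi(\tau)\frac{d\tau}\tau\geq\frac{\chi(1)}8\log t .
\end{equation}
Moreover,
\[
 \frac1{\lambda g(\lambda)}=\lambda+1+Z(\lambda),\qquad Z:=1-\frac{h}{1+h/(\lambda+2)},\qquad|Z-1|\leq\frac23 .
\]
By the Herglotz representation, $Z$ is a locally uniform limit in $\Pi$ of finite sums of an imaginary constant and of terms $m_j/(\lambda-iy_j)$ with $m_j>0$ and $y_j\in\R\setminus\{0\}$. Since $(1/\lambda+i/y)^{-1}=-iy+y^2/(\lambda-iy)$, such a sum has the form
\[
 i\gamma+\sum_{j=1}^m\frac{b_j^2}{1/\lambda+i/y_j},\qquad\gamma,b_j\in\R .
\]
In $\C^{m+1}$ with basis $e_0,\dots,e_m$, let $A:=\operatorname{diag}(0,N^2,\dots,N^2)$. Let $S$ have the entries $S_{00}=\gamma$, $S_{0j}=S_{j0}=Nb_j$, and $S_{jj}=N^2/y_j$ for $j\geq1$, all other entries being zero. The Schur complement formula gives
\[
 \frac1{\lambda L(\lambda)^{-1}[e_0]}=\lambda+1+i\gamma+\sum_{j=1}^m\frac{b_j^2}{N^{-2}(\lambda+1)+1/\lambda+i/y_j}.
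\]
Taking $N$ large, we obtain polynomials $L_k$ of the form \eqref{eq:gyro} with $L_k(\lambda)^{-1}[e_0]\to g(\lambda)$ in $\Pi$.

Let $w_k$ solve $L_k(d/dt)w_k=0$ with $w_k(0)=0$ and $w_k'(0)=e_0$. The energy $\|w_k'\|^2+A[w_k]$ is non-increasing. Hence the functions $\varphi_k:=(w_k,e_0)$ vanish at zero and have Lipschitz constant at most one. Their Laplace transforms converge to $g$. By the Arzel\`a--Ascoli theorem and the uniqueness of the Laplace transform, $\varphi_k(t)\to\varphi(t)$. The result follows from \eqref{eq:phi} with $c_0=\chi(1)/16$.
\end{proof}

We finally return to the function \eqref{eq:T}, where $c,d\geq0$, the operators $A$ and $B$ are selfadjoint, and $B$ is bounded. Set $q(\omega):=c-id\omega-\omega^2$ and $\Omega:=\overline{W(A)}\times\overline{W(B)}\subset\R^2$. Let $W_\Omega(T)$ be the set of roots of the polynomials $(\alpha-\omega^2)q(\omega)-\beta\omega^2$ with $(\alpha,\beta)\in\Omega$. This is the enclosure in \cite{ET}, apart from limit points that are added there when $A$ is unbounded. The quantity
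\[
 \epsilon_0(\omega):=\inf_{(\alpha,\beta)\in\Omega}\left|\alpha-\omega^2-\frac{\omega^2}{q(\omega)}\beta\right|
\]
is computed explicitly in \cite[Section 4]{ET}. In the time domain, $T$ corresponds to the Drude--Lorentz system
\begin{equation}\label{eq:DL}
\begin{gathered}
 E''+AE+P''=0,\qquad P''+dP'+cP=BE,\\
 E(0)=P(0)=P'(0)=0,\qquad E'(0)=x .
\end{gathered}
\end{equation}

\begin{cor}\label{cor:T}
Let $T$ denote the function \eqref{eq:T}. Then the following estimates hold:
\begin{itemize}
\item[\rm i)] If $A$ is bounded and $f$ is holomorphic near $\conv W_\Omega(T)$, then
\[
 \left\|\frac1{2\pi i}\oint f(\omega)T(\omega)^{-1}d\omega\right\|\leq\frac K6\max_{\conv W_\Omega(T)}|(qf)'''| .
\]
\item[\rm ii)] If $A$ is bounded from below and $a>\sup\im W_\Omega(T)$, then the mild solution of \eqref{eq:DL} satisfies
\[
 \|E(t)\|\leq12\,e^{at}\|x\|\sup_{y\in\R}\int_a^\infty\frac{ds}{\epsilon_0(y+is)},\qquad t\geq0 .
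\]
\end{itemize}
\end{cor}
\begin{proof}
i) The polynomial $qT$ is monic of degree four, its numerical range is contained in $W_\Omega(T)$, and $T^{-1}=q(qT)^{-1}$. Hence Theorem \ref{thm:main} applies to $qf$.

ii) For bounded $A$, the Laplace transform of $E$ is $T(i\lambda)^{-1}x$, and $\|T(\omega)^{-1}\|\leq1/\epsilon_0(\omega)$. The estimate is then Theorem \ref{thm:ray} with $L(\lambda)=(qT)(i\lambda)$, $n=4$, and $k=2$. In general, $P''=BE+\kappa*BE$ with a continuous scalar kernel $\kappa$, and $E$ solves the Volterra equation
\[
 E(t)=S_A(t)x-\int_0^tS_A(t-\tau)P''(\tau)\,d\tau,\qquad S_A(t):=\frac{\sin(t\sqrt A)}{\sqrt A}.
\]
If $A$ is replaced by $\min\{A,N\}$ with $N$ large, then $\Omega$ does not grow and $S_A(t)$ changes by at most $2N^{-1/2}$ in norm. By Gr\"onwall's inequality the solutions converge as $N\to\infty$, and the estimate passes to the limit.
\end{proof}

\begin{rem}
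If $A,B\geq0$ and $a>0$, then $\epsilon_0(y+is)\geq s^2$ for $s\geq a$, so the bound in ii) is finite. In contrast, the integral of $1/\epsilon_0$ along the line $\im\omega=a$ diverges when $A$ is unbounded, since then $\epsilon_0(y+ia)=O(|y|)$.
\end{rem}

\end{document}
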